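\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LCS}{\mathsf{LCS}}
\newcommand{\RF}{\mathsf{RF}}
\newcommand{\BestMatch}{\mathsf{BestMatch}}
\newcommand{\Otild}{\tilde{O}}
\newcommand{\para}[1]{\paragraph{#1}}

\title{A Simple Deterministic Longest Common Subsequence Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the Longest Common Subsequence (LCS) of two sequences of total length $n$ can be approximated deterministically within a factor of $n^{3/4}$ in $O(n\log n)$ time.
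This simplifies and slightly strengthens a theorem of Boneh, Golan and Kraus: the algorithm counts symbols and computes two longest increasing subsequences, and its analysis is one application of the pigeonhole principle.
\end{abstract}

\section{Introduction}

The Longest Common Subsequence ($\LCS$) problem asks for a longest sequence that can be obtained from each of two input sequences $x$ and $y$ by deleting symbols.
Dynamic programming solves it in $O(n^2)$ time, where $n=|x|+|y|$~\cite{WF74}, and the exponent cannot be lowered unless the Strong Exponential Time Hypothesis fails~\cite{ABW15,BK15}.
It is therefore natural to ask what can be achieved in near-linear time.
We call a common subsequence an \emph{$\alpha$-approximation} if its length is at least $|\LCS(x,y)|/\alpha$.

Over an alphabet of size $s$, the longest common subsequence that repeats a single symbol is an $s$-approximation.
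For constant $s$, this ratio has been beaten in subquadratic time~\cite{RS20,AVW21,HL22}.
Over a general alphabet, random sampling gives an $O(\sqrt n)$-approximation in near-linear time.
The ratio was lowered to $O(n^{0.497956})$ by Hajiaghayi, Seddighin, Seddighin and Sun~\cite{HSSS19}, to $\Otild(n^{0.4})$ by Bringmann, Cohen-Addad and Das~\cite{BCD21}, and to $n^{o(1)}$ by Shekel Nosatzki~\cite{Nos21}.\footnote{The notation $\Otild(\cdot)$ hides factors polylogarithmic in $n$. Logarithms are to base $2$.}
All of these algorithms for general alphabets are randomized.

Boneh, Golan and Kraus~\cite{BGK25} gave the first deterministic near-linear time algorithm with a sublinear ratio.
Their main theorem states that an $(n^{3/4}\log n)$-approximation can be found deterministically in $\Otild(n)$ time.
Their algorithm repeatedly peels approximately longest decreasing subsequences off $x$, using the dynamic data structure of Gawrychowski and Janczewski~\cite{GJ21}, and the analysis compares the rates at which $x$ and a part of the optimum shrink.
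This yields the ratio $O(n^{4/5})$, and running the procedure for logarithmically many frequency thresholds yields their theorem.
We are not aware of any other proof.

We show that the peeling, the dynamic data structure and the thresholds can all be dropped.

\begin{theorem}\label{thm:main}
Given sequences $x$ and $y$ of total length $n$, one can compute deterministically in $O(n\log n)$ time a common subsequence $L$ of $x$ and $y$ with
\[
|L|\;\ge\;|\LCS(x,y)|^{1/4}\;\ge\;|\LCS(x,y)|/n^{3/4}.
\]
\end{theorem}

Since $\log n\ge 1$ for $n\ge 2$, Theorem~\ref{thm:main} implies the theorem of~\cite{BGK25}.

Our algorithm returns the longest of three candidates.
The first two are the candidates that~\cite{BGK25} computes before the peeling starts, and the third is the second with $x$ and $y$ interchanged.
The analysis adapts the theorem of Beame and Huynh-Ngoc~\cite{BH08} that among any three permutations of $m$ symbols, some two have a common subsequence of length at least $m^{1/3}$.
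We follow the proof of that theorem given in~\cite[Appendix~B]{BBH09}, which extends Seidenberg's labeling proof~\cite{Sei59} of the Erd\H{o}s--Szekeres theorem~\cite{ES35}.
The three-permutation bound was used for $\LCS$ approximation before, in the randomized algorithm of~\cite{HSSS19}, where it is applied to blocks of the input; that analysis also associates an auxiliary permutation with each input sequence.
Our contribution is to apply the argument to the order of first occurrences in $x$, the order of first occurrences in $y$, and the unknown optimum.
Agreement between any two of these three is detected by one of the candidates.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main} presents the algorithm and proves Theorem~\ref{thm:main}.
The only subroutine is the textbook algorithm for longest increasing subsequence, which is recalled in Appendix~\ref{app:lis}.

\section{Preliminaries}\label{sec:prelim}

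We write $[k]=\{1,\dots,k\}$.
Symbols come from an ordered alphabet and can be compared in constant time.
We write $\LCS(x,y)$ for an arbitrary longest common subsequence of $x$ and $y$, and $\#_\sigma(x)$ for the number of occurrences of the symbol $\sigma$ in $x$.
A sequence is \emph{repetition-free} if its symbols are distinct.
The next two definitions use the notation of~\cite{RS20} and~\cite{BGK25}, respectively.

\begin{definition}[$\BestMatch(x,y)$]
$\BestMatch(x,y)$ is a longest common subsequence of $x$ and $y$ among those that repeat a single symbol.
Its length is $\max_\sigma\min\{\#_\sigma(x),\#_\sigma(y)\}$.
\end{definition}

\begin{definition}[$\RF(x)$]
$\RF(x)$ is the repetition-free subsequence of $x$ that keeps only the first occurrence of each symbol.
\end{definition}

\para{Longest Increasing Subsequence.}
A repetition-free sequence $\pi$ totally orders its symbols: we write $\sigma<_\pi\sigma'$ if $\sigma$ precedes $\sigma'$ in $\pi$.
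A sequence over these symbols is a subsequence of $\pi$ exactly when it is strictly increasing in $<_\pi$.
Computing $\LCS(\pi,y)$ is thus a longest increasing subsequence problem, which gives the following standard fact.

\begin{lemma}[\cite{F75,HS77}]\label{lem:lis}
If $\pi$ is repetition-free and $|\pi|+|y|\le n$, then $\LCS(\pi,y)$ can be computed deterministically in $O(n\log n)$ time.
\end{lemma}

\section{The Algorithm -- Proof of Theorem~\ref{thm:main}}\label{sec:main}

Algorithm~\ref{alg:main} first looks for a frequent common symbol, and then compares each input with the first occurrences in the other.

\begin{algorithm}[ht]
\caption{Simple-Approx-$\LCS(x,y)$}\label{alg:main}
$\pi\gets\RF(x)$, \ $\rho\gets\RF(y)$\;
$L_1\gets\BestMatch(x,y)$\;
$L_2\gets\LCS(\pi,y)$\;
$L_3\gets\LCS(\rho,x)$\;
\Return the longest of $L_1,L_2,L_3$\;
\end{algorithm}

\para{Running Time.}
Sorting the positions of $x$ and $y$ by symbol gives the number of occurrences and the first occurrence of every symbol in each sequence, and hence $\pi$, $\rho$ and $L_1$.
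Lemma~\ref{lem:lis} gives $L_2$ and $L_3$.
The total time is $O(n\log n)$.

\para{Correctness.}
All three candidates are common subsequences of $x$ and $y$, because $\pi$ is a subsequence of $x$ and $\rho$ is a subsequence of $y$.

\para{Approximation Ratio.}
Let $k$ be the length of the output, and let $z=z_1,\dots,z_\ell$ be a longest common subsequence of $x$ and $y$.
We prove that $\ell\le k^4$.
The idea is that if $z$ orders two distinct symbols differently from both $\pi$ and $\rho$, then $\pi$ and $\rho$ order them in the same way.

Every symbol of $z$ occurs in both $\pi$ and $\rho$.
We say that a pair of positions $i<j$ in $[\ell]$ has
\begin{itemize}
    \item \emph{type 1} if $z_i=z_j$;
    \item \emph{type 2} if $z_i<_\pi z_j$;
    \item \emph{type 3} if $z_i<_\rho z_j$;
    \item \emph{type 4} if $z_j<_\pi z_i$ and $z_j<_\rho z_i$.
\end{itemize}
Since $<_\pi$ and $<_\rho$ are total orders, every pair has at least one type.
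A \emph{$t$-chain} of length $r\ge1$ is a sequence of positions $i_1<\dots<i_r$ in which every two consecutive positions form a pair of type $t$.

\begin{claim}\label{clm:chains}
For every $t\in[4]$, every $t$-chain has length at most $k$.
\end{claim}

\begin{proof}
Let $w=z_{i_1},\dots,z_{i_r}$ be the sequence spelled by the chain.
As a subsequence of $z$, it is a subsequence of both $x$ and $y$.
\begin{itemize}
    \item If $t=1$, then $w$ repeats a single symbol, so $r\le|L_1|$.
    \item If $t=2$, then $w$ is a subsequence of $\pi$ and of $y$, so $r\le|L_2|$.
    \item If $t=3$, then $w$ is a subsequence of $\rho$ and of $x$, so $r\le|L_3|$.
    \item If $t=4$, then the reverse of $w$ is a subsequence of $\pi$ and of $\rho$.
    Since $\rho$ is a subsequence of $y$, we again get $r\le|L_2|$.\qedhere
\end{itemize}
\end{proof}

Label each position $j\in[\ell]$ with $(c_1(j),c_2(j),c_3(j),c_4(j))$, where $c_t(j)$ is the length of a longest $t$-chain ending at $j$.
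By Claim~\ref{clm:chains}, every label lies in $[k]^4$.
If a pair $i<j$ has type $t$, then appending $j$ to a longest $t$-chain ending at $i$ shows that $c_t(j)>c_t(i)$.
Every pair has a type, so the $\ell$ labels are distinct, and therefore $\ell\le k^4$.

Finally, $\ell\le n$ gives $k\ge\ell^{1/4}\ge\ell/n^{3/4}$, which proves Theorem~\ref{thm:main}.\qed

\appendix

\section{Longest Increasing Subsequence (Proof of Lemma~\ref{lem:lis})}\label{app:lis}

We include the classical argument to keep the paper self-contained.

\begin{proof}
Using sorting and binary search, delete the symbols of $y$ that do not occur in $\pi$, and replace every other symbol by its position in $\pi$.
The common subsequences of $\pi$ and $y$ correspond to the strictly increasing subsequences of the resulting integer sequence $a_1,\dots,a_m$.

Scan this sequence from left to right.
For each $r\ge1$, maintain the smallest value $T[r]$ that ends a strictly increasing subsequence of length $r$ in the scanned prefix, together with the position at which one such subsequence ends.
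If there is no such subsequence, then $T[r]=\infty$.
The finite entries of $T$ are strictly increasing, so on reading $a_j$ we can find the least $r$ with $T[r]\ge a_j$ by binary search.
The longest increasing subsequence ending at $j$ then has length exactly $r$, and the entries before $T[r]$ are already smaller than $a_j$.
Hence the only update is to set $T[r]\gets a_j$ and record the position $j$.
If $r>1$, we also store a pointer from $j$ to the position recorded for $T[r-1]$.
After the scan, following the pointers from the last finite entry of $T$ lists a longest increasing subsequence in reverse.
Each element costs $O(\log n)$ time.
\end{proof}

\end{document}
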